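\documentclass[twocolumn,aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\br}{{\bm r}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bv}{{\bm v}}
\newcommand{\bl}{{\bm\ell}}
\newcommand{\bz}{{\bm\zeta}}
\newcommand{\bk}{{\bm\kappa}}

\begin{document}

\title{Exact conditions for optically generated vortices in a harmonically trapped Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when phase imprinting creates a vortex, i.e., a zero of the density with non--zero circulation, in a one--component ideal Fermi gas. For a spiral phase of any charge and position we derive a necessary and sufficient condition, valid in static or time--dependent harmonic traps in two and three dimensions. It proves that after the usual imprint in an asymmetric planar trap the density never vanishes, as had been surmised from numerics, and it shows how to restore the vortex in an elliptic cloud. For arbitrary phase masks the answer is arithmetic: a permanent vortex can be imprinted in a planar trap if and only if the ratio of the trap frequencies is rational. We also find the exact core density in a symmetric trap at finite temperatures.

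PACS number(s): 05.30.Fk, 03.75.Ss
\end{abstract}

\maketitle

Quantized vortices are among the most direct signs of superfluidity in an ultracold gas. They have been observed in strongly interacting Fermi gases \cite{Zwierlein} and are now studied also in two dimensions \cite{Mkrtchyan}. Circulation can be written into a gas by a short pulse of light \cite{Dobrek}, and this method of phase imprinting has been extended to fermions \cite{DelPace,Chen}. To interpret such experiments one has to know what the same pulse does to a gas which is not superfluid.

A normal Fermi gas has no order parameter, and its density vanishes only where all occupied orbitals vanish together. Karpiuk, Brewczyk, and Rz\c a\.zewski \cite{KBR1,KBR2} discovered that a strong enough spiral phase nevertheless produces such a common zero in a symmetric trap. In simulations for a $30\,{\rm Hz}\times50\,{\rm Hz}$ trap they found no vortex. They presumed that the common zero is absent there and concluded that asymmetric traps support no single vortex \cite{KBR2}. Related results are known in paraxial optics. A multiple vortex written off the axis of a round Gaussian beam does not split \cite{Augustyniak}, whereas elliptic perturbations split multiple vortices \cite{Dennis}. Exact zeros of partially coherent light are not generic \cite{GVW}, but can be arranged in one chosen plane \cite{Miao}. To our knowledge, it has not been decided for which traps and masks a common zero exists.

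In this Letter we answer this question. We give a complete criterion for spiral masks, which proves the presumption of Ref.~\cite{KBR2} for every anisotropy, charge, position, and time. We then admit arbitrary masks in a planar trap. None of them creates a permanent vortex if the frequencies are incommensurate. In every commensurate trap, including that of Ref.~\cite{KBR2}, a suitable phase mask does.

We set $\hbar$ and the atomic mass to one. The gas is prepared in a two-- or three--dimensional trap with frequencies $\Omega={\rm diag}(\omega_i)$, in the Slater determinant of the lowest Cartesian orbitals. These span the space ${\cal P}e^{-\br\cdot\Omega\br/2}$, where ${\cal P}$ is spanned by the monomials $\prod_ix_i^{n_i}$ with occupied $(n_i)$. The space ${\cal P}$ is closed under differentiation and shifts. Let $n_F$ be the largest occupied value of $\sum_in_i$. At zero temperature we always assume that {\it all orbitals with $\sum_in_i\le2$ are occupied}. For the asymmetric trap of Ref.~\cite{KBR2} this means at least seven atoms.

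At $t=0$ each orbital is multiplied by a mask ${\cal M}(\br)$. It then evolves in a potential $\br\cdot V(t)\br/2$, with $V$ real, symmetric, and piecewise continuous. We write the classical motion as $\br(t)=D\br(0)+B\dot\br(0)$. Times with $\det B\ne0$ are called regular, and the remaining isolated ones focal. The matrix $C=B^{-1}D$ is symmetric and obeys $\dot C=-B^{-1}(B^{-1})^{\rm T}$. In a static trap, $V=\Omega^2$, these matrices are diagonal, with
\begin{equation}
B_i=\omega_i^{-1}\sin\omega_it\,,\qquad C_i=\omega_i\cot\omega_it\,.
\label{static}
\end{equation}
At regular times the propagator \cite{Feynman} gives, for $P\in{\cal P}$,
\begin{equation}
\psi_P(\br,t)={\cal N}\!\int\! P(\br'){\cal M}(\br')\,
e^{-\frac12\br'\cdot(\Omega-iC)\br'-i\bk\cdot\br'}d\br',
\label{prop}
\end{equation}
where $\bk=B^{-1}\br$, and ${\cal N}(\br,t)$ is smooth, non--zero, and independent of $P$. By a vortex we mean an isolated zero of the density (a line in three dimensions) such that the circulation of the velocity field along a circle shrinking onto it has a non--zero limit. We call it permanent if it is present in a fixed bounded region at all regular times $t>0$.

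We begin with the spiral masks
\begin{equation}
{\cal M}=e^{ik\phi}\,e^{i\br\cdot S\br/2},\qquad
\phi=\arg\,[\bl\cdot(\br-\br_0)]\,.
\label{mask}
\end{equation}
Here $k\ge1$ is an integer, the complex vector $\bl$ has linearly independent real and imaginary parts, and dot products involve no conjugation. The usual circular plate has $\bl\cdot\bl=0$, e.g., $\bl=(1,i)$, and other vectors describe elliptic plates. The real symmetric matrix $S$ allows for a lens. Putting $\br'=\br_0+\bu$ we get, up to a non--zero factor independent of $P$,
\begin{equation}
\begin{split}
\psi_P&\propto P(\br_0+\partial_\bz)F(\bz)\,,\\
F(\bz)&=\int e^{ik\phi}\,e^{-\frac12\bu\cdot A\bu+\bz\cdot\bu}\,d\bu\,,
\end{split}
\label{F}
\end{equation}
with $A=\Omega-iS-iC$ and $\bz=-A\br_0-i\bk$. A zero of the density therefore requires a zero of order at least three of the single entire function $F$.

All such zeros can be found without evaluating the integral. We take the real and imaginary parts of $z=\bl\cdot\bu$ as coordinates and, in three dimensions, perform the Gaussian integral over the remaining one. Up to a nowhere vanishing factor, $F$ becomes $m_{00}(p,q)$, where
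\begin{equation}
m_{jn}=\int z^j\bar z^n e^{ik\phi}
e^{-a|z|^2-\frac b2z^2-\frac c2\bar z^2+pz+q\bar z}\,d^2z
\label{moments}
\end{equation}
equals $\partial_p^j\partial_q^nm_{00}$. Positivity of the real part of a symmetric matrix is inherited by its inverse and by its principal blocks. Hence the reduced quadratic form has a positive real part, so that ${\rm Re}\,a>0$ and $a^2\ne bc$. Since the exponent in (\ref{F}) is stationary at $\bu=A^{-1}\bz$, we have
\begin{equation}
p=(b\bv+a\bv')\cdot\bz\,,\qquad q=(a\bv+c\bv')\cdot\bz\,,
\label{pq}
\end{equation}
with $\bv=A^{-1}\bl$ and $\bv'=A^{-1}\bar\bl$. For $\bz=\bl$ one has $(p,q)=(1,0)$, which gives
\begin{equation}
c=(bc-a^2)\;\bl\cdot A^{-1}\bl\,.
\label{c}
\end{equation}
If $f$ is the integrand of (\ref{moments}), the integrals of $\partial_z(zf)$ and $\partial_{\bar z}(\bar zf)$ vanish. Thus
\begin{align}
b\,m_{j+2,n}&+a\,m_{j+1,n+1}\nonumber\\
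&=p\,m_{j+1,n}+(j+1+\tfrac k2)\,m_{jn}\,,\label{R1}\\
c\,m_{j,n+2}&+a\,m_{j+1,n+1}\nonumber\\
&=q\,m_{j,n+1}+(n+1-\tfrac k2)\,m_{jn}\,.\label{R2}
\end{align}

Suppose that $m_{00}$ has a zero of order $d\ge3$. The order is finite, because $m_{00}$ is the Laplace transform of a non--zero function. The numbers $\gamma_n=m_{d-n,n}$ are not all zero, and Eqs.~(\ref{R1}) and (\ref{R2}) with $j+n=d-2$ read
\begin{equation*}
b\gamma_n+a\gamma_{n+1}=0\,,\qquad a\gamma_{n+1}+c\gamma_{n+2}=0
\end{equation*}
for $0\le n\le d-2$. Each pair $(\gamma_n,\gamma_{n+1})$ with $1\le n\le d-2$ thus solves two homogeneous equations with determinant $bc-a^2\ne0$. It follows that
\begin{equation*}
\gamma_1=\dots=\gamma_{d-1}=0\,,\qquad b\gamma_0=c\gamma_d=0\,.
\end{equation*}
If $\gamma_d\ne0$, then $c=0$. Now Eq.~(\ref{R2}) at $(j,n)=(1,d-2)$ gives $m_{2,d-1}=0$. Next, Eq.~(\ref{R1}) at $(0,d-1)$ gives $m_{1d}=0$, and Eq.~(\ref{R2}) at $(0,d-1)$ gives $q\gamma_d=0$. Hence $c=q=0$.

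If $\gamma_0\ne0$, the same steps with $z$ and $\bar z$ interchanged give $b=p=0$. We expand $e^{-c\bar z^2/2+q\bar z}=\sum_nh_n\bar z^n$ and integrate over the angle first. For $n\le k$ this yields $m_{0n}=I_kh_{k-n}$, where $I_k=\pi\Gamma(1+\frac k2)\,a^{-1-k/2}\ne0$. Therefore $h_k=h_{k-1}=0$. For $c\ne0$ the recurrence $nh_n=qh_{n-1}-ch_{n-2}$ would then lead to $h_0=0$, whereas $h_0=1$. So $c=0$, and $h_k=q^k/k!=0$. In both cases a zero of order three or higher forces $c=q=0$.

Conversely, let $c=0$, so that $q=a\,\bv\cdot\bz$. At $q=0$ the angular integration gives $m_{0n}=0$ for $n<k$ and $m_{0k}=I_k$, for all $p$. Hence $F=(\bv\cdot\bz)^kU$, where $U$ is entire and non--zero on the set $\bv\cdot\bz=0$. By the Leibniz rule,
\begin{equation*}
P(\partial_\bz)F=\sum_{j=0}^k\binom kj(\bv\cdot\bz)^{k-j}\,
[(\bv\cdot\nabla)^jP](\partial_\bz)\,U\,.
\end{equation*}
Let $\nu\le n_F$ be the largest integer with $(\bv\cdot\nabla)^\nu{\cal P}\ne0$, and take $j=\min(k,\nu)$. The space $(\bv\cdot\nabla)^j{\cal P}$ is non--zero and closed under differentiation, so it contains the constant $1$. Consequently all orbitals contain the factor $(\bv\cdot\bz)^{k-j}$, and the remaining factors have no common zero at $\bv\cdot\bz=0$. Finally, $\bv\cdot\bz=\bl\cdot(Q^{-1}\br-\br_0)$, with $Q=iBA=D+iB(\Omega-iS)$.

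We have proved the following criterion. {\it After the imprint (\ref{mask}), the density vanishes at a point $\br$ and a regular time $t$ if and only if}
\begin{equation}
\bl\cdot A^{-1}\bl=0\,,\quad k>\nu\,,\quad
\bl\cdot(Q^{-1}\br-\br_0)=0\,.
\label{criterion}
\end{equation}
The first condition says that $\bv\cdot A\bv=0$. As ${\rm Re}\,A>0$, the vector $\bv$ is then not a multiple of a real one, so the last condition defines exactly one point (one straight line in three dimensions). In two dimensions both components of $\bv$ are non--zero, whence $\nu=n_F$. Near the zero the velocity field is $(k-\nu)\nabla\arg(\bv\cdot\bz)$ plus a smooth term. Every such zero is thus a vortex, with limiting circulation $\pm2\pi(k-\nu)$.

Let us apply this first to a symmetric planar trap, with $\Omega=\omega$, a scalar $V(t)$, $S=0$, and $\bl=(1,i)$. The first condition in (\ref{criterion}) always holds. A vortex exists precisely for $k>n_F$, it is unique, and it moves according to
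\begin{equation}
x+iy=\xi(t)\,z_0\,,\qquad \ddot\xi+V(t)\,\xi=0\,,
\label{orbit}
\end{equation}
where $z_0=x_0+iy_0$, $\xi(0)=1$, and $\dot\xi(0)=i\omega$. For closed shells in a static trap we recover the circular orbit of Ref.~\cite{KBR2} and see that the sufficient condition given there, $k>\max(n_1,n_2)$, is also necessary. For open shells it has to be replaced by $k>\max(n_1+n_2)$.

At a finite temperature $T$ the core is partly filled, which was studied in Ref.~\cite{KBR2} by Monte Carlo sampling. The density $\rho_c$ on the orbit (\ref{orbit}) can be found exactly. We take a static trap with $\omega=1$, so that $1/a=1-e^{-2it}$, and on the orbit $(p,q)=(-\bar z_0,0)$. The circular orbitals, of energy $n_++n_-+1$, are the coefficients of $\alpha^{n_+}\beta^{n_-}/\sqrt{n_+!\,n_-!}$ in $\pi^{-1/2}e^{-r^2/2+\alpha(x+iy)+\beta(x-iy)-\alpha\beta}$. By Eq.~(\ref{prop}), on the orbit this generating function evolves, up to a phase, into
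\begin{equation}
\begin{split}
&e^{-|z_0|^2/2+\alpha z_0}\,\Phi(\alpha-\bar z_0,\beta)\,,\\
&\Phi(\alpha,\beta)=\frac{e^{-\alpha\beta}}{2\sqrt\pi\,\sin t}
\sum_{n=0}^\infty\frac{\Gamma(n+1+\frac k2)\,\alpha^n\beta^{n+k}}
{n!\,(n+k)!\;a^{n+1+k/2}}\,.
\end{split}
\label{gen}
\end{equation}
The squared modulus of the coefficient of $\alpha^j\beta^{j+k}/\sqrt{j!(j+k)!}$ in $\Phi$ is
\begin{equation*}
\begin{split}
w_j={}&\frac{\Gamma(1+\frac k2)^2}{\pi\,k!}\binom{j+k}{k}\,|2\sin t|^k\\
&\times\left|{}_2F_1(-j,1+\tfrac k2;1+k;1-e^{-2it})\right|^2 .
\end{split}
\end{equation*}
The first line of (\ref{gen}) is the unitary displacement operator ${\cal D}(z_0)$ \cite{Cahill} acting on the variable $\alpha$. With chemical potential $\mu$ and $k_B=1$ we obtain
\begin{equation}
\rho_c(t)=\sum_{j,n\ge0}
\frac{w_j(t)\,|\langle n|{\cal D}(z_0)|j\rangle|^2}{e^{(n+j+k+1-\mu)/T}+1}\,.
\label{thermal}
\end{equation}
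Euler's integral represents the above ${}_2F_1$ as an average of $(1-u+ue^{-2it})^j$ over $0<u<1$, so its modulus is at most one. Together with unitarity this gives $\rho_c\le w_0\,e^{-(k+1-\mu)/T}(1-e^{-1/T})^{-k-1}$, wherever the plate is placed.

We turn to a static asymmetric planar trap at zero temperature and the usual imprint, $S=0$ and $\bl=(1,i)$. Now $A={\rm diag}(A_1,A_2)$ and
\begin{equation*}
\bl\cdot A^{-1}\bl=\frac{A_2-A_1}{A_1A_2}\,,\quad
{\rm Re}\,(A_2-A_1)=\omega_2-\omega_1\ne0\,,
\end{equation*}
so there is no zero at regular times. If $B_1=B_2=0$, the density equals the initial one, which is positive. If only $B_1=0$, the evolution along $x$ is the identity or a reflection. A common zero of the orbitals $(0,0)$, $(0,1)$, and $(0,2)$ is then a triple zero of $\int g(u)e^{\zeta u}du$, where $g=e^{ik\arg(u_1+iu)-A_2u^2/2}$ and $u_1=\pm x-x_0$. But
\begin{equation*}
(u_1^2+u^2)(g'+A_2ug)=iku_1g
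\end{equation*}
(in the sense of distributions if $u_1=0$). The transform therefore solves a linear differential equation of third order in $\zeta$, with polynomial coefficients and constant leading coefficient $A_2\neq0$. A triple zero would make it vanish identically, which is impossible. The case $B_2=0$ is the same. Hence, {\it for $\omega_1\ne\omega_2$ the density after the usual imprint is strictly positive at all points and all times, for every $k$ and $\br_0$.}

Elliptic plates, lenses, and driving cannot make a vortex last in an asymmetric planar potential. In two dimensions $\bl\cdot A^{-1}\bl=\bl_\perp\cdot A\bl_\perp/\det A$, with $\bl_\perp=(-\ell_2,\ell_1)$. Suppose that this vanishes during an interval. Differentiating the numerator and using $(B^{-1})^{\rm T}\bl_\perp=(B\bl)_\perp/\det B$, we get $B\bl\cdot B\bl=0$. So $B\bl$ stays proportional to one of the vectors $(1,\pm i)$. Since $\ddot B=-VB$, this is an eigenvector of the real symmetric matrix $V$, which must then be a scalar during that interval.

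The shape of the cloud, on the other hand, is no obstacle. Let us imprint the phase
\begin{equation}
k\phi+\tfrac12(\omega_2-\omega_1)\,xy\,,\qquad k>n_F\,,
\label{rescue}
\end{equation}
and at the same moment switch the trap off or make it symmetric. Then $\bl=(1,i)$ is an eigenvector of $\Omega-iS$ with eigenvalue $\omega=(\omega_1+\omega_2)/2$. It is also an eigenvector of $A$ and $Q$, so $\bl\cdot A^{-1}\bl\propto\bl\cdot\bl=0$. {\it A cloud of any ellipticity then carries a vortex at all regular times}, on the path (\ref{orbit}). The extra phase turns the elliptic Gaussian into a round one times an entire function of $x+iy$, a form known in optics to keep its zeros \cite{Indebetouw}.

In a static three--dimensional trap with $S=0$ the first condition in (\ref{criterion}) becomes
\begin{equation}
\sum_{i=1}^3\frac{\ell_i^2}{\omega_i}\left(1-e^{-2i\omega_it}\right)=0\,.
\label{threeD}
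\end{equation}
It holds identically only if the $\ell_i^2$ belonging to each distinct frequency add up to zero. This means a circular plate and a trap symmetric about the beam. In any other geometry a vortex line can appear only at isolated moments. Any regular moment can, however, be selected, because the conics (\ref{threeD}) and $\bl\cdot\bl=0$ always meet in the complex projective plane. A circular plate with $k>n_F$, illuminated along ${\rm Re}\,\bl\times{\rm Im}\,\bl$, then gives an exact vortex line at that moment. These directions are analogous to the singular axes of absorbing crystals \cite{Berry}.

Finally, we consider arbitrary masks in a static planar trap. Let ${\cal M}$ be any bounded measurable function, not zero almost everywhere, so that partial absorption of atoms is allowed. Denote the integral in (\ref{prop}) with $P=1$ by $\Psi(\bk;C_1,C_2)$, and treat $C_1$ and $C_2$ as independent variables. This function is smooth, it is entire and not identically zero in $\bk$, and it obeys two equations,
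\begin{equation}
\partial_{C_1}\Psi=-\tfrac i2\,\partial_{\kappa_1}^2\Psi\,,\qquad
\partial_{C_2}\Psi=-\tfrac i2\,\partial_{\kappa_2}^2\Psi\,.
\label{twotime}
\end{equation}
A zero of the density requires a real zero of $\Psi$ of some finite order $d\ge3$ in $\bk$. A non--vanishing derivative of order $d$ contains one of the variables, say $\kappa_1$, at least twice. By (\ref{twotime}), there is then a $\bk$--derivative of order $d-2$ whose real or imaginary part $G$ satisfies $G=0$, $\nabla_\bk G=0$, and $\partial_{C_1}G\ne0$ at this point. The point is therefore critical for the projection of the smooth hypersurface $\{G=0,\ \partial_{C_1}G\ne0\}\subset\mathbb R^4$ onto the plane $(C_1,C_2)$. By Sard's theorem, the critical values of a smooth map have measure zero \cite{Sard}. There are countably many choices of $G$, so the pairs $(C_1,C_2)$ admitting such a zero form a null set.

Now put $C_i=\omega_i\cot\theta_i$ and $x_i=\kappa_i\sin\theta_i/\omega_i$, and fix a radius $R$. Consider the angles $(\theta_1,\theta_2)$, modulo $\pi$, for which such a zero occurs with $|\br|\le R$, together with the lines $\sin\theta_i=0$. This subset of the torus has measure zero, and it is closed by compactness. For irrational $\omega_1/\omega_2$ the motion $\theta_i=\omega_it$ is equidistributed \cite{Weyl}, so it spends a vanishing fraction of time in any closed null set. Hence, {\it in an incommensurate trap, for every mask, the long--time fraction of moments at which the density has a zero in a given bounded region is zero.}

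For commensurate frequencies we construct a permanent vortex. Choose positive integers $K_1$ and $K_2$ of equal parity with $K_1\omega_1=K_2\omega_2$, doubling both if necessary, and put
\begin{equation*}
\tau=(\omega_1-iC_1)^{K_1}(\omega_2+iC_2)^{K_2},\qquad \Pi={\rm Im}\,\tau\,.
\end{equation*}
On the curve (\ref{static}) we have $\omega_i-iC_i=-ie^{i\omega_it}/B_i$, so $\tau=\pm B_1^{-K_1}B_2^{-K_2}$ is real. Thus, on this curve,
\begin{equation}
\Pi=0\,,\qquad\nabla_C\Pi=\lambda\,(-B_1^2,B_2^2)\,,
\label{Pi}
\end{equation}
with $\lambda=K_1\omega_1\tau\ne0$. Let $X=x^2/2$ and $Y=y^2/2$, and for functions on the quadrant $X,Y>0$ let $\hat h=\int h\,e^{i(C_1X+C_2Y)}dXdY$. The real operator
\begin{equation*}
\begin{split}
L={}&(\omega_1+\partial_X)^{K_1}(\omega_2-\partial_Y)^{K_2}\\
&-(\omega_1-\partial_X)^{K_1}(\omega_2+\partial_Y)^{K_2}
\end{split}
\end{equation*}
multiplies $\hat h$ by $2i\Pi$, provided there are no boundary terms. Fix an integer $s>n_F/2$ and take $h=(XY)^{s(K_1+K_2)}e^{-2\omega_1X-2\omega_2Y}$. This function produces no boundary terms under $L^s$. Its transform, a negative power of $(2\omega_1-iC_1)(2\omega_2-iC_2)$ up to a constant, never vanishes. With the weights $W_1=e^{-\omega_1X-\omega_2Y}$ and $W_0=W_1/(2\sqrt{XY})$ we define
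\begin{equation}
{\cal M}=\frac{g_0+i\,{\rm sgn}(xy)\,g_1}{\sqrt2}\,,\qquad
g_\sigma=\varepsilon\,\frac{L^{s-\sigma}h}{W_\sigma}\,.
\label{design}
\end{equation}
The functions $g_\sigma$ are real, bounded, and smooth in the open quadrant. We choose $\varepsilon>0$ so small that $|g_\sigma|<1$.

The Taylor coefficients of $\Psi$ at $\bk=0$ are given by the moments $J_{jn}=\int x^jy^n{\cal M}\,e^{-\br\cdot(\Omega-iC)\br/2}d\br$. They vanish unless $j$ and $n$ have the same parity $\sigma\in\{0,1\}$, and
\begin{equation}
J_{2\alpha+\sigma,2\beta+\sigma}=\sqrt8\,i^\sigma
(-2i\partial_{C_1})^\alpha(-2i\partial_{C_2})^\beta\,\widehat{g_\sigma W_\sigma}\,.
\label{J}
\end{equation}
Since $\widehat{g_\sigma W_\sigma}=\varepsilon(2i\Pi)^{s-\sigma}\hat h$, Eq.~(\ref{Pi}) shows that $J_{jn}=0$ for $j+n<2s$ at every regular time. For $j+n=2s$ all derivatives must act on the factors $\Pi$, and
\begin{equation*}
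J_{jn}=\sqrt8\,\varepsilon\,s!\,(-4\lambda)^s\,\hat h\;i^nB_1^jB_2^n\,\eta^\sigma ,
\end{equation*}
where $\eta=-1/(4s\lambda B_1B_2)$ is real and non--zero. As $\kappa_i=x_i/B_i$, the leading term of $\Psi$ at the center of the trap is proportional to
\begin{equation*}
(1+\eta)(x+iy)^{2s}+(1-\eta)(x-iy)^{2s}.
\end{equation*}
We have $\psi_P={\cal N}P(i\partial_\bk)\Psi$, so near the center the orbitals with $n_1+n_2=n_F$ dominate. In polar coordinates they behave as $r^m[(1+\eta)e^{im\varphi}\pm(1-\eta)e^{-im\varphi}]$, with $m=2s-n_F\ge1$. These expressions vanish only at $r=0$, and each has ${\rm Im}(\bar\psi\,\partial_\varphi\psi)=4m\eta r^{2m}$. The center is therefore a vortex at every regular time.

If $K_1$ and $K_2$ are odd, the vortex can even be made circular. In $g_1$ we replace $h$ by a real multiple of $(\omega_1^2-\partial_X^2)^{(K_1-1)/2}(\omega_2^2-\partial_Y^2)^{(K_2-1)/2}h$. Because $\omega_i^2+C_i^2=B_i^{-2}$, this cancels the time dependence of $\eta$, and we may set $\eta=1$. The limiting circulation is then $2\pi m$ at all regular times. This covers the $30\,{\rm Hz}\times50\,{\rm Hz}$ trap, for which $(K_1,K_2)=(5,3)$.

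The mask (\ref{design}) absorbs atoms. To obtain a pure phase we drive each $g_\sigma$ to $\pm1$ without changing any $J_{jn}$ with $j+n\le2s$. We do this by adding fast oscillations, as in the method of convex integration \cite{DLS}. We drop the index $\sigma$ and use the scalar product of $L^2(W\,dXdY)$, whose measure is finite. Let $2d$ be the order of $L^{2s}$, and let $(e_1,e_2)$ be a real direction in which its principal symbol is non--zero. For a smooth real $\chi$ with compact support in the open quadrant put
\begin{equation*}
\delta={\rm const}\times\Lambda^{-2d}\,W^{-1}L^{2s}\left[W\chi\cos\Lambda(e_1X+e_2Y)\right].
\end{equation*}
With a suitable real constant, $\delta=\chi\cos\Lambda(e_1X+e_2Y)+O(1/\Lambda)$ uniformly, and $\delta$ vanishes outside the support of $\chi$. So $\delta\to0$ weakly and $\|\delta\|^2\to\|\chi\|^2/2$ as $\Lambda\to\infty$. The transform $\widehat{\delta W}$ contains the factor $\Pi^{2s}$, so by (\ref{J}) adding $\delta$ to $g$ preserves the moments in question.

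Take smooth compactly supported cutoffs $0\le\vartheta_j\le1$ increasing to $1$. Starting from $g^{(0)}=g$, we set $g^{(j+1)}=g^{(j)}+\delta_j$, with $\chi_j=\frac12\vartheta_j[1-(g^{(j)})^2]$. Note that $|g|+\frac12(1-g^2)<1$ whenever $|g|<1$. We can therefore choose $\Lambda_j$ so large that $|g^{(j+1)}|<1$, $\|\delta_j\|\ge\|\chi_j\|/2$, and $|\langle\delta_j,g^{(n)}\rangle|\le2^{-j}$ for all $n\le j$. Then, for $j\ge n$,
\begin{align*}
\|g^{(j+1)}\|^2&\ge\|g^{(j)}\|^2+\tfrac14\|\chi_j\|^2-2^{1-j},\\
\|g^{(j)}-g^{(n)}\|^2&\le\|g^{(j)}\|^2-\|g^{(n)}\|^2+2^{2-n}.
\end{align*}
The norms are bounded, so by the first inequality they converge and $\|\chi_j\|\to0$. By the second, $g^{(j)}$ is a Cauchy sequence. Since $\chi_j\to0$, its limit satisfies $g^2=1$ almost everywhere. The moments (\ref{J}) are continuous in this norm and keep their values. The resulting mask takes only the four values $(\pm1\pm i)/\sqrt2$ and creates the same vortex. Together with the incommensurate case, this proves that {\it a phase mask producing a permanent vortex in a static planar trap exists if and only if $\omega_1/\omega_2$ is rational.}

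In conclusion, static planar traps fall into three classes. For equal frequencies a spiral plate with $k>n_F$ creates a permanent vortex. For unequal commensurate frequencies no spiral plate does, but other phase masks do. For incommensurate frequencies no mask does. These statements concern exact zeros in an ideal gas, and they do not exclude a deep dip in the density at weak anisotropy. Also, the four--level mask may have arbitrarily fine structure, so it is a proof of existence and not a practical design. The imprint (\ref{rescue}), in contrast, needs only an additional quadrupole light shift. It shows that an empty core with circulation, in a gas released from an asymmetric trap, is not by itself evidence of superfluidity.

\begin{thebibliography}{99}
\bibitem{Zwierlein} M.W. Zwierlein {\it et al.}, Nature {\bf 435}, 1047 (2005).
\bibitem{Mkrtchyan} A. Mkrtchyan {\it et al.}, arXiv:2611.05017.
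\bibitem{Dobrek} {\L}. Dobrek {\it et al.}, Phys. Rev. A {\bf 60}, R3381 (1999).
\bibitem{DelPace} G. Del Pace {\it et al.}, Phys. Rev. X {\bf 12}, 041037 (2022).
\bibitem{Chen} K.-J. Chen, W. Yi, and F. Wu, arXiv:2406.00289.
\bibitem{KBR1} T. Karpiuk, M. Brewczyk, and K. Rz\c a\.zewski, arXiv:cond-mat/0103564.
\bibitem{KBR2} T. Karpiuk, M. Brewczyk, and K. Rz\c a\.zewski, arXiv:cond-mat/0206480.
\bibitem{Augustyniak} I. Augustyniak {\it et al.}, arXiv:2005.05136.
\bibitem{Dennis} M.R. Dennis, Opt. Lett. {\bf 31}, 1325 (2006), arXiv:physics/0602066.
\bibitem{GVW} G. Gbur, T.D. Visser, and E. Wolf, J. Opt. A {\bf 6}, S239 (2004).
\bibitem{Miao} W. Miao, Y. Zhang, and G. Gbur, arXiv:2303.13626.
\bibitem{Feynman} R.P. Feynman and A.R. Hibbs, {\it Quantum Mechanics and Path Integrals} (McGraw--Hill, New York, 1965).
\bibitem{Cahill} K.E. Cahill and R.J. Glauber, Phys. Rev. {\bf 177}, 1857 (1969).
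\bibitem{Indebetouw} G. Indebetouw, J. Mod. Opt. {\bf 40}, 73 (1993).
\bibitem{Berry} M.V. Berry and M.R. Dennis, Proc. R. Soc. Lond. A {\bf 459}, 1261 (2003).
\bibitem{Sard} A. Sard, Bull. Amer. Math. Soc. {\bf 48}, 883 (1942).
\bibitem{Weyl} H. Weyl, Math. Ann. {\bf 77}, 313 (1916). The arithmetic of the frequency ratio also enters a different problem, the observability of the planar oscillator; see A. Prouff, arXiv:2307.00839.
\bibitem{DLS} C. De Lellis and L. Sz\'ekelyhidi, Jr., Ann. Math. {\bf 170}, 1417 (2009).
\end{thebibliography}

\end{document}
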